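\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\CC{{\bf C}}
\newcommand\ZZ{{\bf Z}}
\newcommand\QQ{{\bf Q}}
\newcommand\PP{{\bf P}}
\newcommand\cO{\mathcal O}
\newcommand\cE{\mathcal E}
\newcommand\cF{\mathcal F}
\newcommand\cW{\mathcal W}

\begin{document}
\title{Polar hexagons of a pencil of plane cubics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the variety of simultaneous decompositions of two general ternary cubics as combinations of six cubes. It is a smooth rational Fano fourfold of Picard number one and index one, and we compute its Chern and Hodge numbers. We also prove that it determines the pencil of cubics, and that all its small deformations arise from pencils. This is a four-dimensional counterpart of Mukai's correspondence between plane quartics and Fano threefolds of genus $12$.
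\end{abstract}
\maketitle

\section{Introduction}

Let $V$ be a complex vector space of dimension $3$, and let $\Lambda\subset S^dV$ be a linear space of forms. A set of $s$ points $[l_1],\ldots,[l_s]$ in $\PP^2=\PP(V)$ is a \emph{polar $s$-gon} of $\Lambda$ if
\[
\Lambda\subset\langle l_1^d,\ldots,l_s^d\rangle .
\]
The closure of the set of polar $s$-gons in ${\rm Hilb}_s(\PP^2)$ is the variety of sums of powers $VSP(\Lambda,s)$. The coordinate ring ${\rm Sym}\,V^*$ of $\PP^2$ acts on ${\rm Sym}\,V$ by differentiation, which leads to the following notion.

\begin{definition}
A subscheme $Z\subset\PP^2$ is apolar to $\Lambda$ if its ideal $I_Z$ annihilates $\Lambda$, or equivalently if the degree $d$ part $I_Z(d)$ does.
\end{definition}

The polar $s$-gons are the reduced apolar subschemes of length $s$. For a single quartic they are described by a theorem of Mukai \cite{Muk}, see also \cite{Sch}.

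\begin{theorem}[Mukai]\label{mukai}
For a general ternary quartic $F$, the variety $VSP(F,6)$ is a smooth Fano threefold of Picard number one, index one and degree $22$. A general such threefold is obtained from a quartic, which is unique up to projective equivalence.
\end{theorem}

Other varieties of sums of powers of a single form were identified by Mukai \cite{Muk}, Ranestad and Schreyer \cite{RS}, and Iliev and Ranestad \cite{IR}. For several ternary forms, the first case beyond conics is a pencil of cubics. It goes back to London \cite{Lo}. A general pencil has no polar pentagon, and it has a four-dimensional family of polar hexagons. London showed that a general net of cubics has two polar hexagons. Chipalkatti \cite[Section 4]{Ch} showed that three polar hexagons of a general pencil lie on a general cubic curve apolar to it. A natural question is what the fourfold of all polar hexagons is, and whether Theorem \ref{mukai} has an analogue for it. We answer this question in three statements.

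\begin{theorem}\label{structure}
For a general pencil $\Lambda\subset S^3V$, the variety $W=VSP(\Lambda,6)$ parameterizes all subschemes of length $6$ apolar to $\Lambda$. It is a smooth connected Fano fourfold with ${\rm Pic}(W)=\ZZ K_W$ and
\[
K_W^4=117,\qquad h^0(-K_W)=30,\qquad b_3=0,\qquad b_4=h^{2,2}=5 .
\]
\end{theorem}

\begin{theorem}\label{rational}
For a general pencil $\Lambda$, the variety $VSP(\Lambda,6)$ is rational.
\end{theorem}

\begin{theorem}\label{torelli}
There is a dense open subset of the Grassmannian $G(2,S^3V)$ such that, for $\Lambda$ and $\Lambda'$ in this set:

(i) every isomorphism $VSP(\Lambda,6)\to VSP(\Lambda',6)$ is induced by an element of $PGL(V)$ taking $\Lambda$ to $\Lambda'$;

(ii) the Kuranishi space of $VSP(\Lambda,6)$ is smooth of dimension $8$, and every small deformation is the variety of polar hexagons of a pencil.
\end{theorem}

Thus pencils of plane cubics classify the general members of a complete family of Fano fourfolds of Picard number one and index one. No classification of such fourfolds is available. Those which are zero loci of completely reducible homogeneous bundles were listed by K\"uchle \cite{Ku} for Grassmannians, and by Frassineti \cite{Fr} for other homogeneous spaces. Here the ambient variety will be a moduli space of matrices, which is not homogeneous. Our statements concern general pencils, and we do not claim that every smooth specialization of $W$ is a variety of polar hexagons.

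\begin{remark}
By Proposition \ref{chern} below, a smooth anticanonical divisor of $W$ is a Calabi--Yau threefold with $H^3=117$, $c_2H=114$, $h^{1,1}=1$ and $h^{2,1}=37$. A threefold with these invariants was obtained by Batyrev and Kreuzer \cite{BK} by smoothing a nodal toric hypersurface. We do not compare the two families.
\end{remark}

Our strategy is the following. On an open subset of the Hilbert scheme, apolarity is the vanishing of a section of the bundle with fiber $I_Z(3)^*$. This description is used for cubic fourfolds by Ranestad and Voisin \cite[Section 3]{RV}, and as in their case one must control the limits of apolar schemes. We do so in Section \ref{secapolar} by compactifying with Kronecker modules, as is done for twisted cubics in \cite{EPS}. The bundle is not ample, so we compute the Picard group by a monodromy argument in Section \ref{secpic}. In Section \ref{secchern} we deduce all Chern numbers from one quadratic relation on an incidence variety. Theorem \ref{rational} is proved in Section \ref{secrat}. In Section \ref{sectorelli} we show that the conics covering $W$ are parameterized by $\PP^1\times\PP^2$, and recover $\Lambda$ from them. The use of conics is Mukai's idea in the threefold case.

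\subsection{Notation}
Projective spaces and bundles parameterize lines. For a pair $f=(f_1,f_2)\in(S^3V)^2$ we put $\Lambda=\langle f_1,f_2\rangle$, and we let $\Delta(f)$ be the determinant of
\begin{equation}\label{cat}
V^*\oplus V^*\to S^2V,\qquad (u_1,u_2)\mapsto u_1f_1+u_2f_2 .
\end{equation}
It has degree $6$. We call $f$, or $\Lambda$, \emph{nondegenerate} if $\Delta(f)\ne0$. This means that no nonzero conic $q\in S^2V^*$ annihilates $\Lambda$. In that case every nonzero member of $\Lambda$ has three independent partial derivatives, and no apolar subscheme lies on a conic. In particular, every finite apolar subscheme has length at least $6$.

\section{Apolar subschemes of length six}\label{secapolar}

In this section we realize $VSP(\Lambda,6)$ as the zero locus of a section of a vector bundle on a smooth projective variety (Corollary \ref{smooth}). We also study the singular zero loci (Proposition \ref{isolated}), which will be needed in Section \ref{secpic}.

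\subsection{Matrices of linear forms}
A $3\times4$ matrix $M$ with entries in $V^*$ is \emph{stable} if no row and column operations produce an $a\times b$ block of zeros with $a,b\geq1$ and $a+b=4$. We use the following standard facts, see \cite{Ki,KW}. The group $(GL_3\times GL_4)/\CC^*$ acts freely on the stable matrices, and the quotient $N$ is a smooth projective variety of dimension $12$. On $N\times\PP^2$ there is a universal map
\[
\cF^*\boxtimes\cO(-1)\to\cE^*\boxtimes\cO,\qquad {\rm rk}\,\cF=3,\quad {\rm rk}\,\cE=4 .
\]
We normalize the bundles by $\det\cE=\det\cF$. The class $h=c_1(\cE)$ is ample, the Chern classes of $\cE$ and $\cF$ generate $H^*(N,\QQ)$, and in $K$-theory
\begin{equation}\label{tangent}
T_N=3\,\cE^*\otimes\cF-\cE^*\otimes\cE-\cF^*\otimes\cF+\cO .
\end{equation}
In particular $-K_N=3h$.

Let $g_k$ be the signed minor of $M$ obtained by omitting column $k$. These minors define a map $\cE^*\to S^3V^*\otimes\cO_N$. Hence a pair $f$ defines a section of $\cE\oplus\cE$, whose zero scheme we denote by $W_f\subset N$.

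Let $U\subset{\rm Hilb}_6(\PP^2)$ be the open set of schemes not lying on a conic. These are the schemes with a resolution
\begin{equation}\label{HB}
0\to\cO(-4)^3\to\cO(-3)^4\to\cO\to\cO_Z\to0 .
\end{equation}
By the Hilbert--Burch theorem, $U$ is identified with the open set of $N$ where the $g_k$ have no common factor. Note that such matrices are stable, since a zero block with $a+b=4$ produces a common factor. On $U$ the fiber of $\cE^*$ is $I_Z(3)$, so $W_f\cap U$ consists of the schemes in $U$ apolar to $\Lambda$. We write $\langle Z\rangle=I_Z(3)^\perp\subset S^3V$ and
\[
\cW=\{(Z,f)\in U\times(S^3V)^2\mid f_1,f_2\in\langle Z\rangle\}.
\]
This is a vector bundle of rank $12$ over $U$.

\begin{lemma}\label{boundary}
The nondegenerate pairs $f$ with $W_f\not\subset U$ form a set of codimension at least $2$ in $(S^3V)^2$.
\end{lemma}

\begin{proof}
Let $M\in W_f\setminus U$, with $f$ nondegenerate. A $3\times4$ matrix of linear forms of generic rank at most $2$ is equivalent either to a matrix with an $a\times b$ zero block with $a+b=5$, or to a skew-symmetric $3\times 3$ matrix bordered by a zero column \cite[Theorem 1.1]{EH}. Neither is stable. So the minors of $M$ are not all zero, and we may write $g_k=pc_k$, where $\deg p\geq1$ and the $c_k$ have no common factor. After column operations, $c_1,\ldots,c_m$ are independent and the other $c_k$ vanish. The rows of $M$ are linear syzygies among the $c_k$.

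If $m=1$, the first column is zero. If $m=2$, the linear syzygies of $c_1,c_2$ form a space of dimension at most $1$, and we get a $2\times2$ zero block. So $m\geq3$. If the $c_k$ are linear, they span $V^*$ and the conic $p$ annihilates $\Lambda$, which is excluded. Hence $p$ is linear and the $c_k$ are conics.

Suppose $m=3$. As there is no $1\times3$ zero block, $c_1,c_2,c_3$ have three independent linear syzygies, so they generate at most $6$ independent cubics. We may take $c_1,c_2$ coprime, and then these two already generate $6$. The ideal $(c_1,c_2)$ is saturated, so it contains $c_3$, a contradiction.

Thus $m=4$, and the $c_k$ generate at most $9$ independent cubics. The space $T\subset S^3V$ annihilated by them is therefore nonzero. The partials of any member of $T$ lie in the two-dimensional space $\langle c_k\rangle^\perp\subset S^2V$, so each member is annihilated by some nonzero $u\in V^*$. If one member has two independent partials, they span $\langle c_k\rangle^\perp$, whence $uV^*\subset\langle c_k\rangle$. Then the conic $pu$ annihilates $\Lambda$, which is again excluded. So $T$ consists of cubes, and $\dim T=1$.

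It follows that the $c_k$ have a common zero and exactly three independent linear syzygies. Hence the point $M\in N$ is determined by the space $\langle c_k\rangle$, which moves in a family of dimension at most $2+4=6$. The four minors are independent, so each such $M$ imposes $8$ linear conditions on $f$. The lemma follows.
\end{proof}

\subsection{Critical points}

\begin{lemma}\label{critical}
Let $(Z,f)$ be a critical point of the projection $\cW\to(S^3V)^2$, with $f$ nondegenerate. Then some nonzero member of $\Lambda$ is apolar to a noncollinear subscheme $A\subset Z$ of length $3$, and $Z$ lies on a cubic curve $g_A$ that depends only on $A$.

If $A$ consists of the three coordinate points, then $g_A=x_0x_1x_2$ and
\begin{equation}\label{triangle}
I_Z=(x_0x_1x_2,\ u_0x_1x_2,\ u_1x_0x_2,\ u_2x_0x_1),
\end{equation}
where $u_i$ is a nonzero linear form not involving $x_i$.
\end{lemma}

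\begin{proof}
The eight functions $M\mapsto\langle g_k,f_j\rangle$ have dependent differentials at the matrix $M$ of $Z$. After changing the bases of $I_Z(3)$ and $\Lambda$, the relation reads
\[
d\langle g_1,f_1\rangle+\epsilon\, d\langle g_2,f_2\rangle=0,\qquad\epsilon\in\{0,1\}.
\]
Suppose $\epsilon=1$. Varying column $2$ shows that the $2\times2$ minors of columns $3,4$ annihilate $f_1$. Varying column $1$ shows that they annihilate $f_2$. So they vanish and $g_1=0$, a contradiction.

Thus $\epsilon=0$. Let $M'$ be the matrix formed by columns $2,3,4$. Varying its entries, we see that its $2\times2$ minors belong to the net $\langle q_0,q_1,q_2\rangle$ of conics annihilating $f_1$. The ideal of these minors contains $I_Z$, so they have no common factor. Recall that taking the adjugate is a birational involution of the projective space of $3\times 3$ matrices.

The entries of $M'$ span $V^*$. Indeed, otherwise they span a space $\langle u,v\rangle$ of dimension $2$, and ${\rm adj}\,M'$ maps $\PP^1$ birationally onto its image by quadrics without base point. Then $u^2,uv,v^2$ all annihilate $f_1$, so that $f_1$ has at most two independent partials.

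Therefore ${\rm adj}\,M'$ maps $\PP^2$ birationally onto its image. So its entries span the net, and $q=(q_0,q_1,q_2)$ is a quadratic Cremona transformation. The $q_i$ thus generate the ideal of a noncollinear scheme $A$ of length $3$, which is apolar to $f_1$ and contained in $Z$. Write ${\rm adj}\,M'(x)=M''(q(x))$ with $M''$ linear. Then
\[
{\rm adj}\,M''(q(x))=\det M'(x)\cdot M'(x).
\]
It follows that ${\rm adj}\,M''(y)=M'(r(y))$ for a triple $r$ of conics, and that $r(q(x))=\det M'(x)\cdot x$. The triple $r$ defines the inverse transformation, which is again quadratic, so it is determined by $q$ up to a scalar. Hence the curve $g_A=\{\det M'=0\}$ depends only on $A$.

If $A$ consists of the coordinate points, $M'$ has rank one at each of them. Being generically invertible, it is equivalent to ${\rm diag}(x_0,x_1,x_2)$. Reducing the first column of $M$ modulo the others gives (\ref{triangle}).
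\end{proof}

\begin{proposition}\label{isolated}
For all nondegenerate $f$ outside a closed cone of codimension at least $2$, the scheme $W_f$ is contained in $U$ and contains only finitely many critical points of $\cW\to(S^3V)^2$.
\end{proposition}

\begin{proof}
By Lemma \ref{boundary}, we only have to consider the critical points. Write $\Lambda=\langle f',f''\rangle$, with $f'$ as in Lemma \ref{critical}. Then $f'$ determines $A$, and $\langle g_A,f''\rangle=0$. The position of $f'$ in the pencil, relative to the basis $f_1,f_2$, accounts for one parameter.

If $A$ is not reduced, $f'$ depends on at most $5+3$ parameters. So $f$ depends on at most $8+9+1=18$ parameters, and we discard these pairs.

If $A$ is reduced, we use the coordinates of (\ref{triangle}). The condition $\langle u_0x_1x_2,f''\rangle=0$ determines $u_0$ up to a scalar, unless both $x_1^2x_2$ and $x_1x_2^2$ annihilate $f''$. The same holds for $u_1$ and $u_2$. The exceptional pairs depend on at most $9+7+1=17$ parameters. For the others, each $f'$ gives at most one critical point.

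Finally, the sums of three cubes are dense in a hypersurface of $S^3V$. A pencil containing infinitely many of them up to scalars has both $f_1$ and $f_2$ in this hypersurface, which is a condition of codimension $2$.
\end{proof}

\begin{corollary}\label{smooth}
For general $f$, the scheme $W_f$ is nonempty and smooth of dimension $4$, and $-K_{W_f}=h$. It equals $VSP(\Lambda,6)$ and contains all apolar subschemes of length $6$.
\end{corollary}

\begin{proof}
Let $Z$ consist of six general points $[l_i]$, and put $f_1=l_1^3+l_2^3+l_3^3$ and $f_2=l_4^3+l_5^3+l_6^3$. The partials span $\langle l_1^2,\ldots,l_6^2\rangle=S^2V$, so $f$ is nondegenerate. As no three points of $Z$ are collinear, $(Z,f)$ is not critical, by Lemma \ref{critical}. So $\cW\to(S^3V)^2$ is dominant. Its general fiber is smooth of dimension $4$, and it equals $W_f$ by Lemma \ref{boundary}. Reduced schemes are dense in this fiber, because they are dense in $\cW$. The canonical class is given by adjunction.
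\end{proof}

From now on, $W$ denotes $W_f$ for a general $f$.

\section{Monodromy and the Picard group}\label{secpic}

In this section we prove a Lefschetz theorem for $W$. Proposition \ref{isolated} says nothing about the degenerate pairs, so we pass to the cyclic cover
\[
B=\{f\in(S^3V)^2\mid\Delta(f)=1\}
\]
of $\PP^{19}\setminus\{\Delta=0\}$. We put $\widetilde\cW=\{(Z,f)\in\cW\mid f\in B\}$. The group $\mu_6$ acts freely on $\widetilde\cW$ by scaling $f$, with quotient $\PP(\cW)\setminus\{\Delta=0\}$. In particular $\widetilde\cW$ is smooth.

\begin{lemma}\label{simply}
The variety $B$ is connected and simply connected.
\end{lemma}

\begin{proof}
Suppose that (\ref{cat}) has corank one. Let $(u_1,u_2)$ span its kernel, and let the conic $q$ annihilate its image. Then $d\Delta$ is a nonzero multiple of $(qu_1,qu_2)\ne0$. If the corank is at least two, $\Lambda$ is annihilated by a pencil of conics. Such pairs $f$ depend on at most $8+2\cdot4$ parameters if the conics are coprime, and on at most $4+2\cdot5$ otherwise. So a general plane section of $\{\Delta=0\}$ is a smooth sextic. By Zariski's theorems \cite[Chapter 4, \S1]{Di}, the fundamental group of $\PP^{19}\setminus\{\Delta=0\}$ is $\ZZ/6$, generated by a meridian. Hence $B$ is its universal cover.
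\end{proof}

\begin{lemma}\label{trivial}
The group $\mu_6$ acts trivially on $H^i(\widetilde\cW,\QQ)$ for $i\leq3$.
\end{lemma}

\begin{proof}
Let $U'\subset U$ be the open set of schemes having at least one reduced point. A scheme outside $U'$ is supported on at most three points, so $U\setminus U'$ has codimension at least $3$. We may therefore replace $\widetilde\cW$ by the part $p:\widetilde\cW'\to U'$ lying over $U'$.

For $Z\in U$, the space $\langle Z\rangle=H^0(\cO_Z(3))^*$ is a module over $H^0(\cO_Z)$. For $f\in\langle Z\rangle^2$, the number $\Delta(f)$ is the determinant of the pairing
\[
H^0(\cO_Z(2))\times(V^*)^2\to\CC,\qquad (q,(u_1,u_2))\mapsto\langle qu_1,f_1\rangle+\langle qu_2,f_2\rangle ,
\]
where $H^0(\cO_Z(2))=S^2V^*$. Hence $\Delta(af)={\rm Norm}(a)\Delta(f)$ for $a\in H^0(\cO_Z)$.

Locally on $U'$ in the analytic topology, we can choose a reduced point of $Z$. Let $\varepsilon\in H^0(\cO_Z)$ be its idempotent, and put
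\[
a_s=e^{\pi i s/3}(1-\varepsilon)+e^{-5\pi i s/3}\varepsilon,\qquad 0\leq s\leq1 .
\]
These elements have norm $1$, and they join $1$ to the generator $e^{\pi i/3}$ of $\mu_6$. So, locally on $U'$, this generator is fiberwise homotopic to the identity. It acts trivially on the sheaves $R^jp_*\QQ$, hence on the graded pieces of the Leray filtration. Having finite order, it acts trivially on $H^*(\widetilde\cW',\QQ)$.
\end{proof}

\begin{proposition}\label{lefschetz}
The restriction $H^i(N,\QQ)\to H^i(W,\QQ)$ is surjective for $i\leq3$. In particular $W$ is connected, $b_1(W)=b_3(W)=0$ and $b_2(W)=1$.
\end{proposition}

\begin{proof}
Let $B^1\subset B$ be the open set given by Proposition \ref{isolated}. Its complement has codimension at least $2$, so it is simply connected by Lemma \ref{simply}. Over $B^1$ the family $\widetilde\cW\to B$ is proper, and its fibers are fourfolds with isolated complete intersection singularities. The Milnor fibers of such singularities are $3$-connected \cite{Ha}. So the local monodromy around each divisor of singular fibers is trivial on $H^i$ for $i\leq3$. Hence the whole monodromy of the smooth part of the family is trivial on these groups. By the global invariant cycle theorem \cite[4.1.1]{De}, the map $H^i(\widetilde\cW,\QQ)\to H^i(W,\QQ)$ is surjective.

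By Lemma \ref{trivial}, the map $H^i(\PP(\cW)\setminus\{\Delta=0\},\QQ)\to H^i(W,\QQ)$ is surjective too. Now if a smooth projective variety maps to a smooth variety $Y$, the image of $H^i(Y,\QQ)$ in its cohomology is unchanged when $Y$ is replaced by a smooth compactification \cite[3.2.18]{De}. So $H^i(\PP(\cW),\QQ)$ surjects onto $H^i(W,\QQ)$. The tautological line bundle of the projective bundle $\PP(\cW)\to U$ is trivial on $W$, so the same is true of $H^i(U,\QQ)$. Applying \cite[3.2.18]{De} once more, it is true of $H^i(N,\QQ)$.
\end{proof}

\section{The incidence variety and the Chern numbers}\label{secchern}

In this section we complete the proof of Theorem \ref{structure}. A point of $\PP(\cF^*)$ over $Z$ is a nonzero combination of the rows of the matrix of $Z$, up to a scalar. We call it a row for short. Let
\[
I\subset\PP(\cF^*|_W)\times\PP^2
\]
be the locus of triples $(Z,\rho,p)$ such that the row $\rho$ vanishes at the point $p$, and let $\pi:I\to W$ be the projection. Over a reduced scheme $Z$, the fiber of $\pi$ is $Z$ itself. Write $\lambda$ and $\ell$ for the classes of $\cO(1)$ on the two factors. Then $I$ is the zero locus of a section of $\cE^*(\lambda+\ell)$.

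The vanishing of a given row at a given point imposes four independent linear conditions on a matrix. So the analogous locus over $U$ is smooth of dimension $12$, and the subset where a second row vanishes at $p$ has codimension $3$ in it. Since $f$ is general, $I$ is smooth of dimension $4$, and $\pi$ contracts no divisor.

\begin{lemma}\label{square}
On $I$ we have $(\lambda-2\ell)^2=0$.
\end{lemma}

\begin{proof}
Let $\mathcal Z\subset W\times\PP^2$ be the universal subscheme, and let $\omega$ be its relative dualizing sheaf. Dualizing (\ref{HB}) shows that $\omega$ is the cokernel of $\cE\boxtimes\cO\to\cF\boxtimes\cO(1)$. So $\cO_I(\lambda-2\ell)$ is a quotient of the pull-back of $\omega(-3)$.

By duality, $H^0(\omega_Z(-3))=\langle Z\rangle$, and $f_1,f_2$ are global sections of $\omega(-3)$. They generate it. Indeed, if they spanned a proper submodule of $\omega_Z(-3)$, then $\Lambda$ would be apolar to a proper subscheme of $Z$. Thus $\cO_I(\lambda-2\ell)$ is generated by two sections.
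\end{proof}

\begin{proposition}\label{chern}
The Chern numbers of $W$ are
\[
c_1^4=117,\qquad c_1^2c_2=114,\qquad c_2^2=116,\qquad c_1c_3=42,\qquad c_4=9 .
\]
\end{proposition}

\begin{proof}
Put $e_k=c_k(\cE)$, and let $\sigma_k$ be the push-forward of $\lambda^{k+2}$ from $\PP(\cF^*|_W)$ to $W$. Thus $\sum\sigma_k=c(\cF^*)^{-1}$ and $\sigma_1=h$. Since $c_4(\cF)=0$,
\begin{equation}\label{rankthree}
\sigma_4=h^4-3h^2\sigma_2+\sigma_2^2+2h\sigma_3 .
\end{equation}
The class of $I$ is $P(\lambda+\ell)$, where $P(z)=z^4-hz^3+e_2z^2-e_3z+e_4$. For $j=0,1,2$, the coefficient of $\ell^2$ in $(\lambda-2\ell)^2\ell^jP(\lambda+\ell)$ is respectively
\[
-6\lambda^4+5h\lambda^3-3e_2\lambda^2+4e_4,\qquad
h\lambda^4-2e_2\lambda^3+3e_3\lambda^2-4e_4\lambda,\qquad
\lambda^2P(\lambda).
\]
These classes vanish by Lemma \ref{square}. Multiplying by powers of $\lambda$ and pushing forward to $W$, we obtain
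\begin{equation}\label{low}
6\sigma_2=5h^2-3e_2,\qquad 6\sigma_3=5h\sigma_2-3he_2,\qquad 3e_3=2he_2-h\sigma_2,
\end{equation}
and
\begin{align*}
6\sigma_4-5h\sigma_3+3e_2\sigma_2&=4e_4,\\
h\sigma_3-2e_2\sigma_2+3he_3&=4e_4,\\
\sigma_4-h\sigma_3+e_2\sigma_2-he_3&=-e_4 .
\end{align*}
Put $a=h^4$, $b=h^2\sigma_2$ and $c=\sigma_2^2$. By (\ref{rankthree}) and (\ref{low}), the last three equations become
\[
a-b=24e_4,\qquad 5a-13b+8c=8e_4,\qquad 17a-39b+18c=18e_4 .
\]
So $(a,b,c,e_4)=n\,(117,69,41,2)$ for some $n\in\QQ$.

Let $\alpha_k=k!\,{\rm ch}_k(\cE)$ and $\beta_k=k!\,{\rm ch}_k(\cF)$. Newton's identities give $\alpha_2=4\sigma_2-\frac73h^2$, $\beta_2=2\sigma_2-h^2$, and the following values, in units of $n$:
\[
\begin{array}{ccccccccc}
h^2\alpha_2&h^2\beta_2&\alpha_2^2&\alpha_2\beta_2&\beta_2^2&h\alpha_3&h\beta_3&\alpha_4&\beta_4\\
\hline
3&21&5&3&5&-9&-3&-1&-3
\end{array}
\]
We have $T_W=T_N-2\cE$, with $T_N$ given by (\ref{tangent}). For $\tau_k=k!\,{\rm ch}_k(T_W)$ we find $\tau_1=h$, $\tau_2=6\beta_2-\alpha_2-2h^2$ and
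\[
h^2\tau_2=-111n,\qquad \tau_2^2=125n,\qquad h\tau_3=-99n,\qquad\tau_4=25n .
\]
Hence the Chern numbers of $W$ are $n$ times the stated ones, and
\[
\chi(\cO_W)=\tfrac1{720}(-c_1^4+4c_1^2c_2+3c_2^2+c_1c_3-c_4)=n .
\]
But $W$ is a connected Fano variety, so $n=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
By Corollary \ref{smooth} and Proposition \ref{lefschetz}, $W$ is a smooth Fano fourfold with ${\rm Pic}(W)\cong\ZZ$. The class $K_W$ is a generator, because $117$ is not divisible by a nontrivial fourth power. From $c_4=9$ we get $b_4=5$. The Riemann--Roch theorem gives
\[
\chi(-K_W)=1+\frac{c_1^4}6+\frac{c_1^2c_2}{12}=30,\qquad
\chi(\Omega_W)=4-\frac{c_1c_3+2c_4}{12}=-1 .
\]
So $h^0(-K_W)=30$ by Kodaira vanishing, and $h^{1,3}=0$.
\end{proof}

The same Chern numbers give
\begin{equation}\label{chiT}
\chi(T_W)=-8 .
\end{equation}

\begin{remark}
The two counts recalled in the introduction were not used above, and they provide a check. The number $e_4=2$ is the number of hexagons apolar to a third general cubic. The degree of $\PP(\cE^*|_W)\to\PP(\Lambda^\perp)=\PP^7$ is
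\[
h^4-3h^2e_2+e_2^2+2he_3-e_4=117-171+29+30-2=3 .
\]
\end{remark}

\section{Polar hexagons on a cubic curve}\label{secrat}

We prove here that $W$ is rational, by showing that $\PP^5$ is birationally fibered in lines over $W$.

\begin{proof}[Proof of Theorem \ref{rational}]
A general pencil contains a sum of three cubes. So we may take $f_1=l_0^3+l_1^3+l_2^3$, with the $l_i$ independent, and $f_2$ general. Let $A=\{[l_0],[l_1],[l_2]\}$ and
\[
\Pi=\PP(I_A(3)\cap f_2^\perp)\cong\PP^5 .
\]
Let $C\in\Pi$ be a smooth cubic, so that $\Lambda\subset H^0(\cO_C(3))^*$. The line bundle $L=\cO_C(3)(-A)$ has degree $6$. If $s\in H^0(L)$ has divisor $Z$, the cubic forms on $C$ vanishing on $Z$ are those in $s\cdot H^0(\cO_C(A))$. So $Z$ is apolar to $f_j$ if and only if
\begin{equation}\label{linear}
\langle s\cdot H^0(\cO_C(A)),f_j\rangle=0 .
\end{equation}

Let $K\subset H^0(L)$ be the space of solutions for $j=1$. This condition only involves restrictions to $A$. By the residue theorem, the restriction of $H^0(\cO_C(A))$ to $A$ is a plane, whose equation has three nonzero coefficients. Moreover $H^0(L)\to H^0(L|_A)$ is surjective. Hence $\dim K=4$, and a general member of $K$ has no zero on $A$.

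Now fix $C$, and let $f_2$ vary in the $9$-dimensional space $H^0(\cO_C(3))^*$. The pairs $([s],f_2)$ with $s\in K$ satisfying (\ref{linear}) for $j=2$ form a vector bundle of rank $6$ over $\PP(K)$. This $9$-fold maps onto $H^0(\cO_C(3))^*$, since (\ref{linear}) imposes at most three conditions on $K$. The fibers are projective spaces, so the map is birational. Thus for a general pair $(C,f_2)$ there is a unique $Z\in|L|$ apolar to $\Lambda$, and it is disjoint from $A$. For general $f_2$, this defines a rational map
\[
\psi:\Pi\dashrightarrow W,\qquad C\mapsto Z .
\]

The scheme $Z\cup A$ is cut out on $C$ by a cubic. So the cubics containing it form a pencil, which is a line in $\Pi$. This line contains $\psi^{-1}(Z)$, and by uniqueness its general member is mapped to $Z$. So the general fibers of $\psi$ are lines. The image has dimension $4$, hence is dense in $W$, and the restriction of $\psi$ to a general hyperplane is birational.
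\end{proof}

\section{Proof of Theorem \ref{torelli}}\label{sectorelli}

We first show that $I$ is fibered in conics over $\PP^1\times\PP^2$. Let $(Z,\rho,[l])\in I$, and let $u,v$ be a basis of the linear forms vanishing at $[l]$. By stability the entries of $\rho$ span $\langle u,v\rangle$. So the matrix of $Z$ can be written, with first row $\rho$, as
\begin{equation}\label{block}
\begin{pmatrix}u&v&0&0\\ a_1&b_1&r_{11}&r_{12}\\ a_2&b_2&r_{21}&r_{22}\end{pmatrix}.
\end{equation}
Put $R=(r_{ij})$, $q=\det R$ and $w_i=ub_i-va_i$. Up to sign, the maximal minors are
\begin{equation}\label{minors}
uq,\qquad vq,\qquad w_1r_{21}-w_2r_{11},\qquad w_1r_{22}-w_2r_{12}.
\end{equation}
In particular $q\neq0$. As $uq$ and $vq$ annihilate $\Lambda$, there is a $\xi\in\Lambda^*$ with $qg=\xi(g)\,l$ for all $g\in\Lambda$. Thus $q$ corresponds to $\xi\otimes l$ under the isomorphism
\begin{equation}\label{segre}
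S^2V^*\cong\Lambda^*\otimes V
\end{equation}
transposed to (\ref{cat}). We obtain a morphism
\[
\phi:I\to X:=\PP(\Lambda^*)\times\PP(V),\qquad (Z,\rho,[l])\mapsto([\xi],[l]).
\]

\begin{lemma}\label{fibers}
The variety $I$ is irreducible and $\phi$ is surjective. A general fiber of $\phi$ is a smooth rational curve on which $\cE\cong\cO^2\oplus\cO(1)^2$. No divisor of $I$ is mapped into a subset of codimension at least $2$ in $X$.
\end{lemma}

\begin{proof}
Call $[l]$ special if $l^2$ is a partial derivative of a member of $\Lambda$. The pairs $([g],[l])\in\PP^9\times\PP^2$ such that $l^2$ is a partial of $g$ depend on at most $8$ parameters: $2$ for $l$, $2$ for the derivation and $4$ for $g$. As $\Lambda$ is general, there are finitely many special points.

Fix a point of $X$ with $[l]$ not special, and the corresponding conic $q$. The matrices $R$ with determinant $q$ are the linear maps $V\to\CC^4$ that pull the nondegenerate form $\det$ back to $q$. Choose the images of a $q$-orthogonal basis one after another. This gives $3+2+1$ parameters if $q$ has rank at least $2$, and $3+3$ if it has rank $1$. Allowing multiples of $q$, the matrix $R$ depends on $7$ parameters.

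For given $R$, the apolarity of the last two minors in (\ref{minors}) imposes four linear conditions on the $12$ coefficients of the $a_i,b_i$. We claim that they are independent. The $w_i$ are arbitrary conics through $[l]$. So a relation would give $g',g''\in\Lambda$, not both zero, with
\[
r_{i1}g'+r_{i2}g''\in\CC\, l^2,\qquad i=1,2 .
\]
Since (\ref{cat}) is injective, the two tensors $r_{i1}\otimes g'+r_{i2}\otimes g''$ are proportional. After a row operation the second one is zero. As $\det R\neq0$, this forces $g',g''$ to be dependent and the first tensor to have rank one. Then $[l]$ is special, a contradiction.

Hence the matrices (\ref{block}) over our point depend on at most $7+8=15$ parameters. The subgroup of $(GL_3\times GL_4)/\CC^*$ preserving the first row has dimension $24-2-8=14$ and acts freely. So the fiber has dimension at most $1$. Every component of $I$ dominates $W$, and a general $Z\in W$ contains no special point, by the construction of Section \ref{secrat}. Therefore every component of $I$ dominates $X$.

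If $q$ is smooth, $R$ is unique up to equivalence. The operations that fix $R$ act on the $8$-dimensional space of solutions $(a_i,b_i)$ by scaling and by a $6$-dimensional space of translations. A general fiber is thus an open subset of $\PP^1$, and being complete it equals $\PP^1$. In particular $I$ is irreducible. On this fiber the first two minors in (\ref{minors}) are constant and the last two are linear, so $\cE^*\cong\cO^2\oplus\cO(-1)^2$.

Finally, a prime divisor mapped into codimension $2$ would lie over a special point $p$. As $\pi$ contracts no divisor, the schemes $Z\in W$ containing $p$ would include a divisor. This divisor is ample, so it meets the image of a general fiber of $\phi$. But the schemes in that image are supported on $\{q=0\}\cup\{[l]\}$. For a general fiber this set does not contain $p$, because the conics $q$ span $S^2V^*$ by (\ref{segre}).
\end{proof}

The images in $W$ of the general fibers of $\phi$ are rational curves of anticanonical degree $2$. Each of them determines its point of $X$, since $\langle uq,vq\rangle$ is the space of cubics common to all its members. The next lemma characterizes these curves intrinsically.

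\begin{lemma}\label{conics}
A rational curve of anticanonical degree at most $2$ through a general point $Z\in W$ is the image of the fiber of $\phi$ through one of the six points of $\pi^{-1}(Z)$.
\end{lemma}

\begin{proof}
Let $t\mapsto Z_t$ be the normalization of the curve, with $Z_0=Z$. The pull-back of $\cE$ to $\PP^1$ is globally generated of rank $4$ and degree at most $2$, so it has a trivial summand of rank $2$. Hence all the $Z_t$ lie on a fixed pencil of cubics. The scheme $Z$ is reduced and has no three collinear points. As it moves, the pencil has a fixed part.

Suppose that the fixed part is a line $D$. The residual pencil of conics has a base scheme of length $4$, which must consist of four points of $Z$ outside $D$. For small $t$, the scheme $Z_t$ consists of these four points and two points of $D$. The cubes of the four points are independent modulo the span of the cubes of the points of $D$. So each member of $\Lambda$ has a well-defined component in the latter span. For a general member, this component is a binary cubic which is a sum of two distinct cubes, since $\Lambda$ has no polar pentagon. Such a decomposition is unique, so $Z_t$ is constant, a contradiction.

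Thus the pencil is $\langle uq,vq\rangle$ for a conic $q$ and two linear forms $u,v$. As $Z_t$ does not lie on a conic, for small $t$ it consists of five points of $\{q=0\}$ and the point $\{u=v=0\}$. So the curve lifts to a fiber of $\phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{torelli}, (i)]
Let $\gamma:W\to W'$ be an isomorphism, where primes denote the objects attached to $\Lambda'$. By Lemma \ref{conics}, $X$ is birational to the parameter space of the only covering family of rational curves of degree $2$ on $W$, and $I$ is birational to the universal curve. So $\gamma$ induces compatible birational maps $I\dashrightarrow I'$ and $X\dashrightarrow X'$.

The first is an isomorphism in codimension one, because $\pi$ and $\pi'$ contract no divisor. A prime divisor of $X$ is the image of a prime divisor of $I$. The corresponding divisor of $I'$ does not dominate $X'$, so by Lemma \ref{fibers} it maps onto a divisor. Hence $X\dashrightarrow X'$ contracts no divisor, and by symmetry neither does its inverse. As $X$ and $X'$ are Fano, this map is an isomorphism. An automorphism of $\PP^1\times\PP^2$ preserves the second projection. So there is an element $\theta\in PGL(V)$ with $\gamma(Z)=\theta(Z)$ for general $Z$, hence for all $Z\in W$.

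It remains to see that $\Lambda=\bigcap_{Z\in W}\langle Z\rangle$, for then $\theta(\Lambda)=\Lambda'$. Let $g$ belong to this intersection. By (\ref{minors}) and the surjectivity of $\phi$, the linear map
\[
\Lambda^*\otimes V\cong S^2V^*\to V,\qquad q\mapsto qg,
\]
sends every $\xi\otimes l$ to a multiple of $l$. So it has the form $\xi\otimes l\mapsto\xi(g_0)\,l$ for some $g_0\in\Lambda$. Then every conic annihilates $g-g_0$, and $g=g_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{torelli}, (ii)]
A general pencil has finite stabilizer in $PGL(V)$, since the stabilizer permutes its nine base points. By (i), the group ${\rm Aut}(W)$ is finite, so $H^0(T_W)=0$. By Nakano vanishing, $H^i(T_W)=0$ for $i\geq2$. It follows from (\ref{chiT}) that the Kuranishi space of $W$ is smooth of dimension $8$.

Choose a smooth germ in $G(2,S^3V)$ transverse to the orbit of $\Lambda$. It has dimension $16-8=8$. By (i), its classifying map to the Kuranishi space has discrete fibers. A holomorphic map with discrete fibers between manifolds of the same dimension is open. So every small deformation of $W$ comes from a pencil.
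\end{proof}

\end{document}
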